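\documentclass{scrartcl}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amsthm, amssymb}

\newcommand{\norm}[1]{\left\| #1 \right\|}
\newcommand{\scprd}[1]{\left\langle #1 \right\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\Com}{\mathcal{C}}
\newcommand{\Sol}{\mathcal{S}}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cond}[thm]{Condition}

\title{A short proof of the adiabatic theorem without spectral gap condition for operators with time-dependent domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\small\noindent
We give a short, self-contained proof of Schmid's adiabatic theorem without spectral gap condition for operators $A(t)$ with time-dependent domains in a Banach space and eigenvalues that need not be weakly semisimple. We also deduce his theorem for operators defined by symmetric sesquilinear forms. The proof uses only one resolvent of each $A(t)$ and shows that the limiting error is a Lipschitz function of time whose derivative vanishes almost everywhere. The two resolvent estimates assumed in the original theorem turn out to be unnecessary.
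\end{abstract}

{\small\noindent \emph{Subject classification (2010) and key words:} 34E15, 34G10, 35Q41, 47D06
\\
Adiabatic theorem without spectral gap condition, time-dependent domains, non-semisimple eigenvalues, commutators, symmetric sesquilinear forms}

\section{Introduction}

Adiabatic theory describes the solutions of
\begin{align} \label{eq:ivp}
x' = \frac{1}{\eps} A(t) x \qquad (t \in I := [0,1])
\end{align}
in the limit $\eps \searrow 0$. Here the $A(t): D(A(t)) \subset X \to X$ are densely defined closed operators in a complex Banach space, and $\eps$ measures how slowly the system changes in the physical time $t/\eps$. Let $U_\eps(t,s)$ be the solution operators of~\eqref{eq:ivp} and let $P(t)$ be a spectral projection belonging to an eigenvalue $\lambda(t)$ of $A(t)$. An adiabatic theorem asserts that solutions starting in $P(0)X$ stay close to the moving subspace $P(t)X$:
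\begin{align} \label{eq:goal}
\sup_{t \in I} \norm{(1-P(t)) U_\eps(t,0) P(0)} \longrightarrow 0 \qquad (\eps \searrow 0).
\end{align}
It is said to be without spectral gap condition if $\lambda(t)$ need not be isolated in $\sigma(A(t))$.
\smallskip

For skew-adjoint operators with a spectral gap, the theorem goes back to Born and Fock~\cite{BF} and Kato~\cite{Kato50}. The standard proof compares $U_\eps$ with the evolution generated by $\frac1\eps A + [P',P]$, writes $[P',P]$ as a commutator with $A$, and integrates by parts~\cite{Kato50,ASY}. The gap condition was removed by Avron and Elgart~\cite{AE}, who noticed that it suffices to solve this commutator equation approximately. Teufel~\cite{Teufel} simplified their approximate solution. Bornemann~\cite{Bornemann} used weak convergence to treat discrete, possibly crossing eigenvalues of operators defined by forms, and Fishman and Soffer~\cite{FS} gave a proof for bounded Hamiltonians by time averaging and an ergodic theorem. Weakly semisimple eigenvalues in Banach spaces were treated by Avron, Fraas, Graf and Grech~\cite{AFGG} and by Schmid~\cite{S11}.
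\smallskip

Schmid then removed the semisimplicity assumption~\cite{S14,S18a} and allowed the domains to depend on time~\cite{S14,S18}. The resulting general theorem is Theorem~3.4 of~\cite{S18}, and its application to forms, which extends Bornemann's result, is Theorem~4.9 of~\cite{S18}. The proof constructs an approximate solution of the commutator equation that is differentiable in $t$. It is built from a mollification of $P'$ and from products of reduced resolvents at $m_0$ points approaching $\lambda(t)$, where $m_0$ bounds the size of the Jordan blocks. This solution, its derivative and the remainder all have to be estimated.
\smallskip

In this paper, we prove both theorems in full without such a construction. We use a single differentiable family of resolvents $R(t) = (z(t)-A(t))^{-1}$ and three observations.
\begin{itemize}
\item[1.] For a \emph{constant} bounded operator $C$, the term $[R(t),C]$ contributes only $O(\eps)$ to Duhamel's formula, because it is the commutator of $A(t)$ with $R(t)CR(t)$.
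\item[2.] At almost every \emph{fixed} time, $P'(t)P(t)$ is a norm limit of operators $[R(t),C]$, and so is $[P'(t),P(t)]$ if $X$ is reflexive. Jordan blocks cause no trouble, since a commutator with a polynomial in $R(t)$ is a commutator with $R(t)$.
\item[3.] The error accumulated up to time $r$ is, in the limit $\eps \searrow 0$, a Lipschitz function of $r$. By 1 and~2, its derivative vanishes almost everywhere.
\end{itemize}
The third step makes it unnecessary to know how large the operators $C$ in the second step are, or how they depend on $t$. The idea of approximating by commutators is that of~\cite{AE}, and the pattern of an exact cancellation followed by a density argument is familiar from Riesz's proof of the mean ergodic theorem~\cite{Riesz}. Freezing the time is a classical device of averaging theory, used in a different way in~\cite{FS}.
\smallskip

Section~\ref{sect:prelim} fixes the terminology and proves three short lemmas, one of which is the second observation. Section~\ref{sect:general} contains the general theorem and Section~\ref{sect:forms} the theorem for forms. We do not revisit the theorems of~\cite{S18} with spectral gap condition or with rates of convergence. Apart from textbook facts, the only result we quote is Kisy\'{n}ski's well-posedness theorem. As in~\cite{S18}, it provides the evolution systems in the case of forms.

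We write $L(X)$ for the bounded operators on $X$, $\Delta := \{(s,t) \in I^2: s \le t\}$, $U(t) := U(t,0)$, $\ol{P} := 1-P$ and $\norm{F}_\infty := \sup_{t \in I} \norm{F(t)}$. Time arguments are often omitted. By the uniform boundedness principle, a weakly or strongly continuously differentiable map $I \to L(X)$ is Lipschitz continuous in norm. Consequently, a map that is $n+1$ times weakly continuously differentiable is $n$ times norm continuously differentiable.

\section{Some preliminaries} \label{sect:prelim}

\subsection{Evolution systems}

Let $A(t)$, $t \in I$, be densely defined operators in $X$. By a \emph{solution} of $v' = Av$ on an interval we mean a continuously differentiable map $v$ with $v(t) \in D(A(t))$ and $v'(t) = A(t)v(t)$ throughout that interval. An \emph{evolution system for $A$ on $D(A(t))$} is a strongly continuous map $\Delta \ni (s,t) \mapsto U(t,s) \in L(X)$ with two properties: $U(t,s)U(s,r) = U(t,r)$ for $r \le s \le t$, and for $s < 1$ and $y \in D(A(s))$ the map $U(\,\cdot\,,s)y$ is a solution on $[s,1]$ with initial value $y$. In particular, $U(t,t) = 1$. The variation of constants formula holds in this generality, by the usual argument with right derivatives (compare Section~2.1 of~\cite{S18}).

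\begin{lm} \label{lm:duhamel}
Let $U$ be an evolution system for $A$ on $D(A(t))$. Suppose that $w: I \to X$ is continuously differentiable, that $w(s) \in D(A(s))$ for all $s$, and that $g := w'-Aw$ is continuous. Then
\begin{align*}
U(t,s)w(s) \big|_{s=a}^{s=b} = \int_a^b U(t,s) g(s) \, ds \qquad (0 \le a \le b \le t \le 1).
\end{align*}
\end{lm}

\begin{proof}
The map $s \mapsto U(t,s)w(s)$ is continuous on $[0,t]$. Its right difference quotient at $s<t$ is
\begin{align*}
U(t,s+h) \Big( \frac{w(s+h)-w(s)}{h} - \frac{U(s+h,s)w(s)-w(s)}{h} \Big),
\end{align*}
which tends to $U(t,s)g(s)$ as $h \searrow 0$. A continuous function with a continuous right derivative is a primitive of that derivative (Corollary~2.1.2 of~\cite{Pazy}).
\end{proof}

\subsection{Spectral projections and commutators}

Let $A$ be a closed operator in $X$ and $\lambda \in \C$. Following~\cite{S18}, we call a bounded projection $P$ \emph{weakly associated with $A$ and $\lambda$} if $PA \subset AP$, $PX \subset D(A)$, the restriction of $A-\lambda$ to $PX$ is nilpotent, and its restriction to $\ol{P}D(A)$ is injective with range dense in $\ol{P}X$. For $R \in L(X)$ we consider the closed linear subspace
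\begin{align*}
\Com(R) := \text{norm closure of } \{ [R,C] : C \in L(X) \}
\end{align*}
of $L(X)$. Such spaces are classical objects in the theory of derivations (see~\cite{Williams}), and the two commutator identities in the next proof are standard. The relations~\eqref{eq:S} are a bounded version of those in Theorem~2.5 of~\cite{S18}.

\begin{lm} \label{lm:comm}
Suppose $P$ has finite rank and is weakly associated with $A$ and $\lambda$. Let $z \in \rho(A)$, $R := (z-A)^{-1}$ and $E \in L(X)$. Then $\ol{P}EP \in \Com(R)$. If $X$ is reflexive, then also $PE\ol{P} \in \Com(R)$.
\end{lm}

\begin{proof}
Both $R$ and $T := (A-\lambda)R = (z-\lambda)R-1$ commute with $P$. On $PX$, the operator $A-\lambda$ is nilpotent and commutes with $R$, so $T^mP = 0$ for some $m \ge 1$. Since $R$ maps $\ol{P}X$ bijectively onto $\ol{P}D(A)$, the restriction of $T$ to $\ol{P}X$ is injective with dense range in $\ol{P}X$. As $T$ is bounded, its powers inherit these two properties. Hence $S := T^m$ satisfies
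\begin{align} \label{eq:S}
\ker S = PX \qquad \text{and} \qquad \ol{\ran}\, S = \ol{P}X.
\end{align}
Every commutator with $S$ is a commutator with $R$, because telescoping gives
\begin{align*}
[S,G] = [T,G_1] = [R,(z-\lambda)G_1], \qquad G_1 := \sum_{k=0}^{m-1} T^k G \, T^{m-1-k}.
\end{align*}
For $x \in X$ and $f \in X^*$, let $x \otimes f$ be the operator $y \mapsto f(y)x$. Then
\begin{align} \label{eq:rankone}
Sx \otimes f - x \otimes S^*f = [S, x \otimes f] \in \Com(R).
\end{align}
Write $P = \sum_{i=1}^n e_i \otimes f_i$, where the $e_i$ form a basis of $PX$ and the $f_i$ vanish on $\ol{P}X$. By~\eqref{eq:S}, $Se_i = 0$ and $S^*f_i = 0$. Taking $f = f_i$ or $x = e_i$ in~\eqref{eq:rankone} and passing to norm limits, we obtain
\begin{align*}
y \otimes f_i \in \Com(R) \quad (y \in \ol{\ran}\, S), \qquad e_i \otimes g \in \Com(R) \quad (g \in \ol{\ran}\, S^*).
\end{align*}
The first relation shows that $\ol{P}EP = \sum_i (\ol{P}Ee_i) \otimes f_i$ belongs to $\Com(R)$. Likewise, $PE\ol{P} = \sum_i e_i \otimes g_i$, where $g_i := f_i \circ E\ol{P}$ vanishes on $\ker S$. If $X$ is reflexive, the annihilator of $\ran S^*$ in $X^{**} = X$ is $\ker S$. So $g_i \in \ol{\ran}\, S^*$ by the Hahn--Banach theorem, and the second relation applies.
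\end{proof}

\subsection{Adiabatic evolutions}

Let $t \mapsto P(t)$ be a strongly continuously differentiable family of bounded projections and set $K := [P',P]$. Differentiating $P^2 = P$ gives $P' = P'P+PP'$ and hence $PP'P = 0$. It follows that
\begin{align} \label{eq:K}
K = \ol{P}P'P - PP'\ol{P}, \qquad KP = P'P = \ol{P}P'P, \qquad [K,P] = P'.
\end{align}
The last identity yields Kato's intertwining property~\cite{Kato50}, which we need only for bounded generators.

\begin{lm} \label{lm:kato}
Suppose $G: I \to L(X)$ is strongly continuous and $[G(t),P(t)] = 0$ for all $t$. Then the evolution system $V$ for $G+K$ on $X$ exists, and $P(t)V(t) = V(t)P(0)$.
\end{lm}

\begin{proof}
By Picard iteration, the initial value problems for $v' = (G+K)v$ are uniquely solvable in both time directions and define an evolution system. If $v$ is a solution, then so is $Pv$, since $(Pv)' = P'v + P(G+K)v = (G+K)Pv$. The claim follows by uniqueness.
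\end{proof}

\section{The adiabatic theorem for general linear operators} \label{sect:general}

Our only assumption on the operators $A(t)$ is the following.

\begin{cond} \label{cond:A}
The operators $A(t): D(A(t)) \subset X \to X$, $t \in I$, are densely defined and closed. For each $\eps > 0$, an evolution system $U_\eps$ for $\frac1\eps A$ on $D(A(t))$ exists, and $\norm{U_\eps(t,s)} \le M$ with $M$ independent of $\eps$, $s$ and $t$. There is a continuous function $z: I \to \C$ with $z(t) \in \rho(A(t))$ such that $t \mapsto R(t) := (z(t)-A(t))^{-1}$ is strongly continuously differentiable.
\end{cond}

\subsection{An averaging principle}

We first show that a bounded perturbation has no effect in the adiabatic limit if, at almost every time, it is a limit of commutators with the resolvent.

\begin{prop} \label{prop:avg}
Suppose Condition~\ref{cond:A} holds, $F: I \to L(X)$ is norm continuous, and $F(t) \in \Com(R(t))$ for almost every $t$. Let $\Sol_\eps$ be the set of solutions $v: I \to X$ of $v' = (\frac1\eps A + F)v$ with $\norm{v(0)} \le 1$. Then
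\begin{align*}
\sup_{v \in \Sol_\eps} \, \sup_{t \in I} \norm{v(t) - U_\eps(t)v(0)} \longrightarrow 0 \qquad (\eps \searrow 0).
\end{align*}
\end{prop}

\begin{proof}
For $v \in \Sol_\eps$, Lemma~\ref{lm:duhamel} gives
\begin{align} \label{eq:duhamel}
v(t) - U_\eps(t)v(0) = \int_0^t U_\eps(t,s)F(s)v(s) \, ds,
\end{align}
so $\norm{v(t)} \le M_1 := Me^{M\norm{F}_\infty}$ by Gronwall's inequality. For $0 \le a \le b \le 1$ and norm continuous $E: I \to L(X)$, define
\begin{align*}
N_{a,b}(E) := \limsup_{\eps \searrow 0} \, \sup_{v \in \Sol_\eps} \, \sup_{t \in I} \bigg\| \int_{[a,b] \cap [0,t]} U_\eps(t,s)E(s)v(s) \, ds \bigg\|.
\end{align*}
This is a seminorm in $E$, and $N_{a,b}(E) \le c \int_a^b \norm{E(s)} ds$ with $c := MM_1$. By~\eqref{eq:duhamel}, we must show that $N_{0,1}(F) = 0$.
\smallskip

As a first step, we show that
\begin{align} \label{eq:null}
N_{a,b}\big([R(\,\cdot\,),C]\big) = 0 \qquad \text{for every } C \in L(X).
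\end{align}
The operators $B(s) := R(s)CR(s)$ are strongly continuously differentiable in $s$ and map $X$ into $D(A(s))$. On $D(A(s))$ we have
\begin{align*}
AB-BA = B(z-A) - (z-A)B = RC - CR.
\end{align*}
For $v \in \Sol_\eps$, therefore,
\begin{align*}
(Bv)' - \frac1\eps ABv = (B'+BF)v - \frac1\eps [R,C]v,
\end{align*}
and the right-hand side is continuous. Lemma~\ref{lm:duhamel} with $w = Bv$ shows that, for all $0 \le \alpha \le \beta \le t$,
\begin{align*}
\bigg\| \int_\alpha^\beta U_\eps(t,s)[R(s),C]v(s) \, ds \bigg\| \le \eps \, c \, \big( 2\norm{B}_\infty + \norm{B'+BF}_\infty \big).
\end{align*}
This proves~\eqref{eq:null}.
\smallskip

As a second step, we consider $d(r) := N_{0,r}(F)$. By the triangle inequality and~\eqref{eq:null},
\begin{align} \label{eq:increment}
|d(b)-d(a)| \le N_{a,b}(F) = N_{a,b}\big(F-[R,C]\big) \le c \int_a^b \norm{F(s)-[R(s),C]} ds
\end{align}
for all $a \le b$ and all $C \in L(X)$. The choice $C = 0$ shows that $d$ is Lipschitz continuous. Let $r \in (0,1)$ be a point where $d$ is differentiable and $F(r) \in \Com(R(r))$; almost every point is of this kind. The integrand in~\eqref{eq:increment} is continuous. So we may take $a = r$, divide by $b-r$ and let $b \searrow r$ to get
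\begin{align*}
|d'(r)| \le c \norm{F(r)-[R(r),C]} \qquad \text{for every } C \in L(X).
\end{align*}
The infimum of the right-hand side over $C$ is zero. Thus the Lipschitz function $d$ has derivative zero almost everywhere, and $N_{0,1}(F) = d(1) = d(0) = 0$.
\end{proof}

\subsection{The adiabatic theorem without spectral gap condition}

The adiabatic theorem consists of the cases $F = P'P$ and $F = [P',P]$ of this proposition.

\begin{thm} \label{thm:general}
Suppose Condition~\ref{cond:A} holds. Let $t \mapsto P(t)$ be a strongly continuously differentiable family of bounded projections with $\rk P(0) < \infty$. Suppose that, for almost every $t \in I$, $P(t)$ is weakly associated with $A(t)$ and some $\lambda(t) \in \C$.
\begin{itemize}
\item[(i)] The operators $A(t)P(t)$ belong to $L(X)$ and are norm continuous in $t$. The evolution system $V_{0\,\eps}$ for $\frac1\eps AP + [P',P]$ on $X$ exists, satisfies $P(t)V_{0\,\eps}(t) = V_{0\,\eps}(t)P(0)$, and
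\begin{align*}
\sup_{t \in I} \norm{\big(U_\eps(t)-V_{0\,\eps}(t)\big)P(0)} \longrightarrow 0 \qquad (\eps \searrow 0).
\end{align*}
In particular, \eqref{eq:goal} holds.
\item[(ii)] Suppose in addition that $X$ is reflexive, that $P$ is norm continuously differentiable, and that an evolution system $V_\eps$ for $\frac1\eps A + [P',P]$ on $D(A(t))$ exists for each $\eps > 0$. Then
\begin{align*}
\sup_{t \in I} \norm{U_\eps(t)-V_\eps(t)} \longrightarrow 0 \qquad (\eps \searrow 0).
\end{align*}
\end{itemize}
\end{thm}

\begin{proof}
The map $P$ is norm continuous, and two projections at distance less than $1$ have equal rank. So every $P(t)$ has finite rank.
\smallskip

(i) We have $PR = RP$ almost everywhere, hence everywhere by continuity. Being injective, $R(t)$ maps the finite-dimensional space $P(t)X$ onto itself. Thus $Z := RP + \ol{P}$ is invertible and commutes with $P$, and $P = RPZ^{-1}$. It follows that $P(t)X \subset D(A(t))$ for every $t$ and that
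\begin{align*}
AP = zP - PZ^{-1}.
\end{align*}
This operator is bounded, norm continuous in $t$, and commutes with $P$. Lemma~\ref{lm:kato} now gives the existence of $V_{0\,\eps}$ and the intertwining relation.

Let $F := P'P$. By~\eqref{eq:K} and Lemma~\ref{lm:comm}, $F(t) \in \Com(R(t))$ for almost every $t$. Also, $F$ is norm continuous: in
\begin{align} \label{eq:normcont}
F(s)-F(t) = P'(s)\big(P(s)-P(t)\big) + \big(P'(s)-P'(t)\big)P(t),
\end{align}
both terms tend to zero in norm as $s \to t$, the second because $P(t)$ has finite rank. For $x \in X$, the function $v := V_{0\,\eps}(\,\cdot\,)P(0)x$ satisfies $v = Pv$. Hence $v(t) \in D(A(t))$ and $v' = (\frac1\eps A + F)v$ by~\eqref{eq:K}. Since $\norm{v(0)} \le \norm{P(0)} \norm{x}$, Proposition~\ref{prop:avg} yields the asserted convergence.
\smallskip

(ii) Now $F := [P',P]$ is norm continuous by assumption, and $F(t) \in \Com(R(t))$ for almost every $t$ by~\eqref{eq:K} and both parts of Lemma~\ref{lm:comm}. Apply Proposition~\ref{prop:avg} to $v := V_\eps(\,\cdot\,)x$ with $x \in D(A(0))$ and $\norm{x} \le 1$, and use the density of $D(A(0))$.
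\end{proof}

Theorem~\ref{thm:general} contains Theorem~3.4 of~\cite{S18}. That theorem asserts the same two convergences under the same assumptions on $U_\eps$, $P$, $X$ and $V_\eps$, together with the following ones.
\begin{itemize}
\item[(a)] The $\lambda(t)$ are eigenvalues, and $z_\delta(t) := \lambda(t) + \delta e^{i\vartheta(t)} \in \rho(A(t))$ for all $\delta \in (0,\delta_0]$, where $\lambda$ and $e^{i\vartheta}$ are continuously differentiable. Each $R_\delta := (z_\delta-A)^{-1}$ is strongly continuously differentiable.
\item[(b)] For some $m_0$ and every $t$, one has $P(t)A(t) \subset A(t)P(t)$ and $P(t)X \subset \ker(A(t)-\lambda(t))^{m_0}$.
\item[(c)] $\|R_\delta\ol{P}\|_\infty \le M_0/\delta$ and $\|(R_\delta\ol{P})'\|_\infty \le M_0'/\delta^{m_0+1}$ for all $\delta \in (0,\delta_0]$.
\end{itemize}
The resolvent required in Condition~\ref{cond:A} is supplied by~(a) for the single value $\delta = \delta_0$. We use neither (b) nor~(c), nor any regularity of $\lambda$.

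\section{The adiabatic theorem for operators defined by symmetric sesquilinear forms} \label{sect:forms}

\subsection{Notation and preliminaries}

Let $H^+$ and $H$ be Hilbert spaces with scalar products $\scprd{\cdot,\cdot}^+$ and $\scprd{\cdot,\cdot}$, linear in the second argument. We assume that $H^+$ is a dense subspace of $H$ and that the inclusion $J: H^+ \to H$ is continuous.

\begin{cond} \label{cond:a}
The $a(t)$, $t \in I$, are symmetric sesquilinear forms on $H^+$. For some $\mu > 0$, each $a(t) + \mu\scprd{\cdot,\cdot}$ is a scalar product on $H^+$ whose norm is equivalent to that of $H^+$. For all $x,y \in H^+$, the function $t \mapsto a(t)(x,y)$ is twice continuously differentiable.
\end{cond}

We denote by $A_{a(t)}$ the unique self-adjoint operator in $H$ with $D(A_{a(t)}) \subset H^+$ and $\scprd{x,A_{a(t)}y} = a(t)(x,y)$ for $x \in H^+$ and $y \in D(A_{a(t)})$ (Section~VI.2 of~\cite{KatoBook}). Well-posedness is provided by Theorem~8.1 of~\cite{Kisynski}, which we use in the same form as~\cite{S18} does.

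\begin{thm}[Kisy\'{n}ski] \label{thm:kis}
Under Condition~\ref{cond:a}, the family $A(t) := \frac1i A_{a(t)}$ has a unique evolution system on $D(A(t))$, and it consists of unitary operators.
\end{thm}

It remains to find one differentiable resolvent. The standard Lax--Milgram representation gives it.

\begin{lm} \label{lm:forms}
Under Condition~\ref{cond:a}, the operators $A(t) := \frac1i A_{a(t)}$ satisfy Condition~\ref{cond:A} with $M = 1$ and $z(t) = i\mu$.
\end{lm}

\begin{proof}
Theorem~\ref{thm:kis}, applied to $\frac1\eps a$, gives unitary evolution systems $U_\eps$. Define $G(t) \in L(H^+)$ by $\scprd{x,G(t)y}^+ = a(t)(x,y) + \mu\scprd{x,y}$. The self-adjoint operators $G(t)$ in $H^+$ and $A_{a(t)}+\mu$ in $H$ have positive lower bounds, so both are boundedly invertible. If $(A_{a(t)}+\mu)y = f$, then $\scprd{x,G(t)y}^+ = \scprd{Jx,f}$ for all $x \in H^+$, that is, $G(t)y = J^*f$. Hence
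\begin{align*}
(i\mu-A(t))^{-1} = -i\,(A_{a(t)}+\mu)^{-1} = -i\,J\,G(t)^{-1}J^*.
\end{align*}
The map $G$ is twice weakly continuously differentiable. So $G$, and with it $G^{-1}$, is norm continuously differentiable.
\end{proof}

\subsection{The adiabatic theorem without spectral gap condition}

We now obtain Theorem~4.9 of~\cite{S18}, whose hypotheses are as follows.

\begin{cond} \label{cond:P}
$A(t) = \frac1i A_{a(t)}$ with forms $a(t)$ as in Condition~\ref{cond:a}, and $t \mapsto \lambda(t)$ is a continuous curve of eigenvalues of $A(t)$. The $P(t)$ are orthogonal projections, strongly continuously differentiable in $t$, with $\rk P(0) < \infty$. For almost every $t$, $P(t)$ is weakly associated with $A(t)$ and $\lambda(t)$.
\end{cond}

\begin{thm} \label{thm:forms}
Suppose Condition~\ref{cond:P} holds. Then $AP = \lambda P$, and the evolution system $V_{0\,\eps}$ for $\frac1\eps \lambda P + [P',P]$ satisfies
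\begin{align} \label{eq:forms}
\sup_{t \in I} \norm{P(t)\big(U_\eps(t)-V_{0\,\eps}(t)\big)} = \sup_{t \in I} \norm{\big(U_\eps(t)-V_{0\,\eps}(t)\big)P(0)} \longrightarrow 0
\end{align}
as $\eps \searrow 0$. In particular, $\ol{P}(t)U_\eps(t)P(0)$ and $P(t)U_\eps(t)\ol{P}(0)$ tend to zero in norm, uniformly in $t$. If $P$ is three times weakly continuously differentiable, then $\frac1\eps A + [P',P]$ has an evolution system $V_\eps$ on $D(A(t))$ for each $\eps > 0$, and
\begin{align*}
\sup_{t \in I} \norm{U_\eps(t)-V_\eps(t)} \longrightarrow 0 \qquad (\eps \searrow 0).
\end{align*}
\end{thm}

\begin{proof}
By Lemma~\ref{lm:forms}, Theorem~\ref{thm:general}~(i) applies. For almost every $t$, the restriction of $A(t)-\lambda(t)$ to $P(t)H$ is normal and nilpotent, hence zero. Since $AP$ and $\lambda P$ are continuous, they agree everywhere. So the right-hand supremum in~\eqref{eq:forms} tends to zero.

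The bounded operators $\frac1\eps \lambda P + K$ are skew-adjoint, so $V := V_{0\,\eps}(t)$ is unitary, as is $U := U_\eps(t)$. From $P(t)V = VP(0)$ we get
\begin{align*}
\big(P(t)(U-V)\big)^* = U^*(V-U)V^*P(t) = U^*(V-U)P(0)V^*.
\end{align*}
This proves the equality in~\eqref{eq:forms}. The next assertion follows because $\ol{P}(t)VP(0) = 0 = P(t)V\ol{P}(0)$.

Finally, let $P$ be three times weakly continuously differentiable. Then $P$ is twice norm continuously differentiable, and $K' = [P'',P]$ is weakly continuously differentiable. We obtain $V_\eps$ as in~\cite{S18}. The symmetric forms $\frac1\eps a(t) + \scprd{\,\cdot\,,iK(t)\,\cdot\,}$ satisfy Condition~\ref{cond:a} with $\mu/\eps + \norm{K}_\infty$ in place of $\mu$, and their operators are $\frac1\eps A_{a(t)} + iK(t) = i\big(\frac1\eps A(t) + K(t)\big)$. Thus $V_\eps$ exists by Theorem~\ref{thm:kis}, and Theorem~\ref{thm:general}~(ii) gives the last convergence.
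\end{proof}

In~\cite{S18}, the passage from the general theorem to forms requires the differentiability of the resolvents near $\lambda(t)$ and the estimate in~(c) for their derivatives. These are obtained from a self-adjoint realization of $A_{a(t)}$ in the antidual of $H^+$ and a coercivity estimate (Lemmas~4.3 and~4.8 there), and a further closedness argument is needed for~(b). Since Theorem~\ref{thm:general} has none of these hypotheses, Lemma~\ref{lm:forms} replaces all of those steps.

\end{document}
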